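\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\MO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rH}{\mathrm H}
\newcommand{\rV}{\mathrm V}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sX}{\mathscr X}
\DeclareMathOperator{\Div}{div}

\title[The stochastic Fr\'eedericksz transition with flow]{The Fr\'eedericksz transition in a randomly stirred nematic liquid crystal: threshold and critical behaviour}
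\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Fr\'eedericksz transition for the 2D simplified Ericksen--Leslie system with a planar director, when the fluid is stirred by a non-degenerate Gaussian force and the magnetic field is steady or fluctuating. No smallness is assumed. There is a critical value $h_c$ of the field parameter $h$, strictly above the classical one. Below $h_c$ the distortion dies out exponentially, at $h_c$ it dies out in time average, and above $h_c$ two new invariant measures appear. As $h\downarrow h_c$, every moment of the distortion is of order $h-h_c$, and its rescaled logarithm converges to an exponential law. Thus any such stirring, however weak, replaces the classical square-root bifurcation by on--off intermittency, even for a steady field.
\end{abstract}
\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid of elongated molecules whose mean direction is recorded by a unit vector $\mathbf n$, the director. Suppose that the walls of a container hold $\mathbf n$ along $\mathbf e_1$, while a magnetic field pulls it towards a perpendicular direction $\mathbf e_2$. The uniform alignment survives weak fields and gives way at a critical strength. This is the Fr\'eedericksz transition, see \cite{dG}.

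We study it for the simplified Ericksen--Leslie system of Lin and Liu \cite{LL}, in a bounded connected domain $\MO\subset\mathbb R^2$ with smooth boundary. For a planar director $\mathbf n=\cos\theta\,\mathbf e_1+\sin\theta\,\mathbf e_2$ the system reads
\begin{align}
&dv+\bigl[(v\cdot\nabla)v-\nu\Delta v+\nabla p\bigr]dt=-\Div(\nabla\theta\otimes\nabla\theta)\,dt+S\,dW_1,\qquad \Div v=0,\label{e:v}\\
&d\theta+v\cdot\nabla\theta\,dt=\Delta\theta\,dt+\sin\theta\cos\theta\circ(h\,dt+\sigma\,dW_2),\label{e:th}\\
&v=0\ \text{ and }\ \theta=0\ \text{ on }\partial\MO.\label{e:bc}
\end{align}
Here $v$ is the velocity, $p$ the pressure and $S\,dW_1$ a random stirring force. The square of the field is modelled by $h+\sigma\dot W_2$, with $\sigma\ge0$ and in the Stratonovich sense. The magnetic force on the fluid is a gradient and is included in $p$.

Without noise the transition occurs at the first Dirichlet eigenvalue $\lambda_1$, and the distorted equilibria have size $(h-\lambda_1)^{1/2}$. The deterministic problem with flow is treated in \cite{CKY,Wu}. Fluctuating fields have been studied by physicists, see \cite{HL,SSM}, with the fluid at rest and $\theta$ reduced to one mode. Brze\'zniak, Hausenblas and Razafimandimby \cite{BHR} name the missing influence of the flow on this transition as the motivation for their theory of stochastic nematics. Their paper and later ones such as \cite{dBHP,DW,FG} construct solutions and justify the Ginzburg--Landau approximation. They leave the transition itself open.

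In this paper we describe it for \eqref{e:v}--\eqref{e:bc}. The flow enters through two numbers. If a positive passive scalar is carried by the stochastic Navier--Stokes flow and absorbed at the wall, then the logarithm of its mass has drift $-h_c$ and variance $\Sigma_0^2$ per unit time. Theorem \ref{t:lin} shows that $h_c>\lambda_1$ and $\Sigma_0^2>0$. Our main result, Theorem \ref{t:main}, shows that $h_c$ is the exact threshold of the coupled nonlinear system, and decides the case $h=h_c$. Above the threshold, for data of one sign, it gives
\begin{equation}\label{e:intro}
\text{long-time average of }\|\theta\|_{L^2}^\alpha=\frac{2(h-h_c)}{2(h-h_c)+\alpha(\sigma^2+\Sigma_0^2)}+O(\alpha),\qquad 0<\alpha\le1,
\end{equation}
uniformly as $h\downarrow h_c$. It also shows that each moment is comparable to $h-h_c$. Hence the typical distortion is exponentially small in $1/(h-h_c)$, and distortions of order one occupy a fraction of time of order $h-h_c$. This behaviour, called on--off intermittency, is known for the one-mode model \cite{HL}, and the role of the variance per unit time was identified for scalar equations in \cite{APM}. Here it occurs even if $\sigma=0$.

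The closest rigorous result on critical behaviour that we know is Baxendale's \cite{Bax}, for finite-dimensional diffusions. General persistence criteria are due to Bena\"im \cite{Ben} and, in infinite dimensions, to F\"oldes and Stacy \cite{FS}. Noise-induced non-uniqueness of invariant measures was proved for the Lorenz system in \cite{CZH}, for Galerkin fluid models in \cite{HS}, and for the 2D Navier--Stokes equations forced on one Fourier shell at small viscosity in \cite{LLS}. Linear cocycles over the stochastic Navier--Stokes equations are studied in \cite{HPRY,PR,LLL}. We know of no earlier result that gives the threshold, the critical case and the critical law for a system coupled to these equations.

The main difficulty is that the director acts back on a flow which may be chaotic. The fluid therefore cannot be treated as a given environment, and near $h_c$ every error must be small compared with $h-h_c$. We construct a corrected logarithm of the distortion whose drift is $h-h_c$, up to an error that decays faster than any power of that logarithm. The construction rests on a Harnack inequality up to the wall which uses only the kinetic energy of the flow. Its proof adapts Nash's logarithmic estimate \cite{Nash}; for bounded drifts see \cite{HPS}. The problem is then reduced to the abstract random walk of Section \ref{s:abs}, which we treat with test functions in the manner of Lamperti \cite{Lam} and Kingman \cite{Kin}.

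Let us state the limits of the result. It concerns planar directors with $|\theta|\le\pi/2$, in two dimensions, without the Leslie stress. Above the threshold, persistence is proved for initial distortions of one sign. We do not prove that the new invariant measures are unique, but our statements hold for all of them.

\section{Preliminaries and notation}

\subsection{Function spaces and linear operators}
We write $\|\cdot\|_p$ for the norm of $L^p(\MO)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\MO)$. Let $\mathcal V$ be the space of smooth, compactly supported, divergence-free vector fields, and $\rH$, $\rV$ its closures in $L^2$ and $H^1_0$. The Stokes operator has an orthonormal eigenbasis $(e_k)$ with eigenvalues $\kappa_k\uparrow\infty$, and $\Pi_N$ is the projection on $e_1,\dots,e_N$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $-\Delta$, with $\|\varphi\|=1$.

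For $w\in L^4_{\rm loc}([0,\infty);\rH\cap L^4)$ let $\Phi^w_{s,t}$ be the solution operator of
\[
\partial_tg+w\cdot\nabla g=\Delta g,\qquad g|_{\partial\MO}=0,
\]
and put $\Phi^w_t=\Phi^w_{0,t}$. It preserves order and contracts every $L^p$. Its adjoint is the solution operator for the field $-w$ with time reversed. The energy identity $\frac d{dt}\|g\|^2=-2\|\nabla g\|^2$ holds. Nash's inequality, and the energy estimate for a difference, give
\begin{equation}\label{e:lin}
\|\Phi^w_{s,t}g\|_\infty\le \frac{C}{t-s}\|g\|_1,\qquad
\|\Phi^w_tg-\Phi^{w'}_tg\|\le\|g\|_\infty\|w-w'\|_{L^2(0,t;L^2)},
\end{equation}
with $C$ independent of $w$.

Let $\cP$ be the set of non-negative, non-zero functions in $L^\infty(\MO)$, and let $\rho=\varphi^{3/2}/\|\varphi^{3/2}\|_1$. For $g\in\cP$ we put
\[
\widehat g=\frac g{\|g\|_1},\qquad \ell(g)=\int_\MO\rho\log g,\qquad \Gamma(g)=\log\|g\|_\infty-\ell(g)\in[0,\infty].
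\]
By Jensen's inequality,
\begin{equation}\label{e:jensen}
\|g\|_1\ge c\,e^{\ell(g)}=c\,e^{-\Gamma(g)}\|g\|_\infty.
\end{equation}
The next three lemmata are proved in Appendix \ref{s:app}. Their constants depend only on $\MO$.

\begin{lem}\label{l:harnack}
If $g\in\cP$, then $\Phi^w_tg\in\cP$ for all $t$, and
\begin{align}
&\ell(\Phi^w_tg)\ge\ell(g)-C\int_0^t(1+\|w\|^2),\qquad \Gamma(\Phi^w_1g)\le C\int_0^1(1+\|w\|^2),\label{e:harnack}\\
&\int_\MO\varphi^2\log\Phi^w_tg\ge\int_\MO\varphi^2\log g-\lambda_1t-\frac14\int_0^t\|\varphi w\|^2.\label{e:DV}
\end{align}
\end{lem}

\begin{lem}\label{l:forget}
For $g,g'\in\cP$ and integers $n\ge2$,
\[
\bigl\|\widehat{\Phi^w_ng}-\widehat{\Phi^w_ng'}\bigr\|_1\le2\exp\Bigl[-(n-1)\exp\Bigl(-\frac Cn\int_0^n(1+\|w\|^2)\Bigr)\Bigr].
\]
\end{lem}

\begin{lem}\label{l:strong}
For every $\Lambda>0$ there is a time-independent $w\in\mathcal V$ with $\|\Phi^w_11\|_\infty\le e^{-\Lambda}$.
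\end{lem}

\subsection{The nonlinear terms}
For $v\in\rV$ and $\theta\in H^2\cap H^1_0$, integration by parts gives
\begin{equation}\label{e:stress}
\langle\Div(\nabla\theta\otimes\nabla\theta),v\rangle=\langle v\cdot\nabla\theta,\Delta\theta\rangle,\qquad \|\nabla\theta\|_4^2\le C\|\theta\|_\infty\|\Delta\theta\|.
\end{equation}
Let $f(\theta)=\sin\theta\cos\theta$, and let $\Theta_x(\theta)=\arctan(e^x\tan\theta)$ be the flow of $f$ on $[-\frac\pi2,\frac\pi2]$. It is odd in $\theta$, and $\Theta_x'(\theta)=e^x/(1+(e^{2x}-1)\sin^2\theta)$. Hence on $[0,\frac\pi2]$ it is concave for $x\ge0$ and convex for $x\le0$, and
\begin{equation}\label{e:Theta}
\min(x,0)\le\log\frac{\Theta_x(\theta)}\theta\le\max(x,0),\qquad \Bigl|\log\frac{\Theta_x(\theta)}\theta-x\Bigr|\le e^{2|x|}\theta^2.
\end{equation}

\subsection{The assumption on the noise}
\begin{assum}\label{a:noise}
We have $S\,W_1=\sum_kb_ke_k\beta_k$, where all $b_k\neq0$ and $\sum_k\kappa_kb_k^2<\infty$. The processes $W_2,\beta_1,\beta_2,\dots$ are independent Brownian motions with respect to a filtration $(\cF_t)$ satisfying the usual conditions.
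\end{assum}

This assumption is in force throughout. We fix $\nu>0$, $\sigma\ge0$ and an arbitrarily large $h_0$, and let $|h|\le h_0$. Constants may depend on $\MO,\nu,(b_k),\sigma,h_0$, but never on $h$ or on the initial data. We write
\[
X_t=ht+\sigma W_2(t),\qquad \omega_n=\max_{[n,n+1]}X-\min_{[n,n+1]}X.
\]
The $\omega_n$ are i.i.d.\ with Gaussian tails.

When $\theta=0$, equation \eqref{e:v} is the stochastic Navier--Stokes equation, whose solutions we denote by $v^0$. We use its exponential mixing \cite{KS02}, \cite[Chapter 3]{KS}, written in coupling form. There is a unique invariant measure $\mu_0$, and for every $v_0\in\rH$ and $t\ge0$ the variable $v^0_t$ can be coupled with some $v'$ of law $\mu_0$ so that
\begin{equation}\label{e:mix}
\E\min(1,\|v^0_t-v'\|)\le C(1+\|v_0\|^2)e^{-ct}.
\end{equation}

\section{The transition and its critical behaviour}

\subsection{Solutions and energy estimates}
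Let $\sX=\{(v,\theta)\in\rH\times H^1_0:|\theta|\le\frac\pi2\}$, and let $\sX_\pm$ be the subsets on which $\pm\theta\in\cP$. Put
\[
\cE=\|v\|^2+\|\nabla\theta\|^2,\qquad \cD=\nu\|\nabla v\|^2+\|\Delta\theta\|^2.
\]

\begin{prop}\label{p:wp}
For each datum in $\sX$, problem \eqref{e:v}--\eqref{e:bc} has a unique adapted solution with paths in $C([0,\infty);\sX)\cap L^2_{\rm loc}([0,\infty);\rV\times H^2)$. The solutions form a Feller Markov family, and the conditions $\theta\ge0$ and $\theta\le0$ are preserved. For $q\ge1$ and $r>0$,
\begin{gather}
\E\,\cE_t\le e^{-ct}\cE_0+C,\qquad \E\,\cE_t^q\le C_q(1+\cE_0)^q,\label{e:mom}\\
\PP\Bigl(\sup_{t\ge0}\Bigl[\cE_t+\frac12\int_0^t\cD-Ct\Bigr]>\cE_0+r\Bigr)\le e^{-cr}.\label{e:exp}
\end{gather}
\end{prop}

\begin{proof}
Take $\mathscr H=\rH\times H^1_0$ as pivot space and $\mathscr V=\rV\times(H^2\cap H^1_0)$. For $x=(v,\theta)$ and $x'=(v',\theta')$ let $(u,\eta)=x-x'$. By \eqref{e:stress} the quadratic terms do not contribute to the energy. Their contribution to $\frac12d\|x-x'\|_{\mathscr H}^2$ is
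\[
-\langle u\cdot\nabla v',u\rangle-\langle u\cdot\nabla\eta,\Delta\theta'\rangle+\langle v'\cdot\nabla\eta,\Delta\eta\rangle.
\]
Also $\|\nabla(f(\theta)-f(\theta'))\|\le C\|\nabla\eta\|(1+\|\nabla\theta'\|_4)$. By Ladyzhenskaya's inequality, the It\^o form of the system is therefore coercive and locally monotone with the factor $\varrho(x')=C(1+\|x'\|_{\mathscr V}^2)(1+\|x'\|_{\mathscr H}^2)$. The squared $\mathscr V^*$ norm of the drift is at most $\varrho(x)$, and the noise grows linearly. So \cite[Theorem 5.1.3]{LR} gives existence and uniqueness.

The It\^o formula for $e^{-\int_0^t\varrho(x')}\|x-x'\|^2_{\mathscr H}$, with a weight of Schmalfu\ss\ type as in \cite{BHR}, gives continuity in probability with respect to the datum. This yields the Markov and Feller properties. The functions $f$ and $ff'$ are Lipschitz and vanish at $0,\pm\frac\pi2$. Hence the It\^o formula for $\|(\pm\theta-\frac\pi2)_+\|^2$ and $\|(\pm\theta)_+\|^2$ shows that these quantities stay zero if they vanish initially.

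Since $|\theta|\le\frac\pi2$, we have $\|\nabla\theta\|^2\le C\|\Delta\theta\|$. The It\^o formula now gives
\[
d\cE+\cD\,dt\le C\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\cD\,dt,\qquad \cD\ge c\,\cE,
\]
with a local martingale $\mathcal M$. The exponential martingale inequality yields \eqref{e:exp}. The It\^o formula for $(a+\cE)^q$, with a large constant $a$, yields \eqref{e:mom}.
\end{proof}

\subsection{The critical field}
\begin{thm}\label{t:lin}
The limits
\[
h_c=-\lim_{n\to\infty}\frac1n\E\log\|\Phi^{v^0}_n\varphi\|_1,\qquad \Sigma_0^2=\lim_{n\to\infty}\frac1n\operatorname{Var}\log\|\Phi^{v^0}_n\varphi\|_1
\]
exist, are finite and do not depend on the initial velocity. Moreover $\Sigma_0^2>0$ and
\[
\lambda_1<h_c\le\lambda_1+\frac14\int_{\rH}\|\varphi v\|^2\,\mu_0(dv).
\]
\end{thm}
The proof is in Section \ref{s:est}. Note that $h_c$ and $\Sigma_0$ do not depend on $\sigma$.

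\subsection{The main result}
We set
\[
\eps=h-h_c,\qquad \Sigma^2=\sigma^2+\Sigma_0^2,\qquad m_t(\alpha)=\frac1t\int_0^t\|\theta_s\|^\alpha\,ds,
\]
and write $\eps_\pm=\max(\pm\eps,0)$.

\begin{thm}\label{t:main}
For each datum in $\sX$ and each $\alpha>0$, the following hold almost surely.
\begin{enumerate}
\item If $h<h_c$, then $\limsup_{t\to\infty}t^{-1}\log\|\theta_t\|_\infty\le h-h_c$. For data in $\sX_\pm$ the limit exists and equals $h-h_c$.
\item For every $h$, $\limsup_{t\to\infty}m_t(\alpha)\le C_\alpha\eps_+$. In particular $m_t(\alpha)\to0$ if $h=h_c$.
\item If $h>h_c$ and the datum is in $\sX_\pm$, then $\liminf_{t\to\infty}m_t(\alpha)\ge c_\alpha\eps$. If also $\alpha\le1$, then
\[
\limsup_{t\to\infty}\Bigl|m_t(\alpha)-\frac{2\eps}{2\eps+\alpha\Sigma^2}\Bigr|\le C\alpha,
\]
with $C$ independent of $\alpha$ and $\eps$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
If $h\le h_c$, then $\mu_0\otimes\delta_0$ is the only invariant probability measure on $\sX$. If $h>h_c$, then each of $\sX_+$ and $\sX_-$ carries an invariant probability measure. For every choice $\mu_h$ of such measures, and all $\alpha,x>0$,
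\[
c_\alpha(h-h_c)\le\int\|\theta\|^\alpha\,d\mu_h\le C_\alpha(h-h_c),\qquad
\lim_{h\downarrow h_c}\mu_h\bigl(\|\theta\|\le e^{-x/(h-h_c)}\bigr)=e^{-2x/\Sigma^2}.
\]
\end{cor}

The theorem follows from the abstract Theorem \ref{t:abs} and the next proposition, which is proved in Section \ref{s:est}.

\begin{prop}\label{p:red}
Let $\theta_0\neq0$. There are finite integer-valued stopping times $\tau_0<\tau_1<\cdots$ and variables $Y_k,U_k$ that satisfy Assumption \ref{a:abs} with $\cG_k=\cF_{\tau_k}$, $T_k=\tau_{k+1}-\tau_k$ and the above $\eps$, $\Sigma$. The constants do not depend on $h$ or on the datum.

Moreover, there are $\cG_{k+1}$-measurable $J_k\ge T_k$, with $\E[J_k^q|\cG_k]\le C_q$ for all $q$, such that
\begin{equation}\label{e:J}
\|\theta_t\|_\infty\le e^{-Y_k+J_k},\qquad\text{and}\qquad \|\theta_t\|\ge e^{-Y_k-J_k}\ \text{ for data in }\sX_\pm,
\end{equation}
whenever $\tau_k\le t\le\tau_{k+1}$.
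\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\theta_0=0$, then $\theta\equiv0$. Otherwise we apply Proposition \ref{p:red} and use the law of large numbers \eqref{e:LLN} repeatedly. It gives $J_k=o(k)$ and $k\le\tau_k\le Ck+o(k)$. Part (1) then follows from \eqref{e:J} and Theorem \ref{t:abs}(ii).

Since $\theta$ is bounded, \eqref{e:J} gives $\|\theta_t\|^\alpha\le C_\alpha J_k^2Y_k^{-2}$ on $[\tau_k,\tau_{k+1}]$. So part (2) follows from Theorem \ref{t:abs}(i).

For data in $\sX_\pm$, the conditional expectation of $\int_{\tau_k}^{\tau_{k+1}}\|\theta_t\|^\alpha dt$ given $\cG_k$ is at least $c_\alpha e^{-\alpha Y_k}$. Also, for $\alpha\le1$, we have $\bigl|\|\theta_t\|^\alpha-e^{-\alpha Y_k}\bigr|\le C\alpha J_k$ on $[\tau_k,\tau_{k+1}]$. So part (3) follows from Theorem \ref{t:abs}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
If $\mu$ is invariant, then $\int\|\theta\|^\alpha d\mu=\E_\mu m_t(\alpha)$ for all $t$. As $m_t(\alpha)$ is bounded, Fatou's lemma transfers the bounds of Theorem \ref{t:main} to $\mu$. For $h\le h_c$ we get $\theta=0$ $\mu$-a.s., whence $\mu=\mu_0\otimes\delta_0$.

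Let $h>h_c$ and start in $\sX_+$. By \eqref{e:exp} the time-averaged laws are tight. By the Feller property any limit point $\mu$ is invariant, and it is carried by $\{\theta\ge0\}$. Letting $\alpha\to0$ in Theorem \ref{t:main}(3) shows that $\mu(\theta=0)=0$. The symmetry $\theta\mapsto-\theta$ gives a measure on $\sX_-$.

Finally take $\alpha=\lambda\eps$ with $\lambda>0$ fixed. The Laplace transform of $\eps\log(1/\|\theta\|)$ under $\mu_h$ tends to $2/(2+\lambda\Sigma^2)$. This is the transform of the exponential law with mean $\Sigma^2/2$.
\end{proof}

\section{Basic estimates for the solution $(v,\theta)$}\label{s:est}

\subsection{Strong stirring has positive probability}
Fix $C_0$ such that $\E\,\omega_0\le C_0/10$ for all $|h|\le h_0$.

\begin{lem}\label{l:stir}
Given $\Lambda,R>0$, there are $R'$ and positive numbers $c_m$, $m\ge1$, with the following property. If $\cE_0\le R$, then with probability at least $c_m$,
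\begin{equation}\label{e:stir}
\|\Phi^v_m1\|_1\le R'e^{-\Lambda m},\qquad \cE_m+\omega_{m-1}+\int_{m-1}^m\|v\|^2\le R',\qquad \sum_{n<m}\omega_n\le C_0m.
\end{equation}
\end{lem}

\begin{proof}
Take $w$ from Lemma \ref{l:strong}, and let $\delta=e^{-2\Lambda m}$. Add the feedback $-\nu\kappa_N\Pi_N(v-w)\,dt$ to the right side of \eqref{e:v}. For this controlled system put $u=v-w$ and $\widetilde\cE=\|u\|^2+\|\nabla\theta\|^2$. The coupling terms now leave only $\langle w\cdot\nabla\theta,\Delta\theta\rangle\le C_w\|\nabla\theta\|^2$. Since $\|\nabla u\|^2+\kappa_N\|\Pi_Nu\|^2\ge\kappa_N\|u\|^2$, the It\^o formula gives
\[
\frac d{dt}\E\widetilde\cE+2\nu\kappa_N\E\|u\|^2+2\E\|\Delta\theta\|^2\le C_w(1+\E\widetilde\cE).
\]
Recall that $\|\nabla\theta\|^2\le C\|\Delta\theta\|$. For all large $N$ we obtain $\E\widetilde\cE_t\le C_{w,R}$ and $\E\int_0^m\|u\|^2\le C_{w,R}\,m/\kappa_N$. Choose $N$ large in terms of $m$. By Chebyshev's inequality, the event
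\[
\int_0^m\|v-w\|^2<\delta,\qquad \widetilde\cE_m\le10C_{w,R},\qquad \omega_{m-1}\le C_0,\qquad\sum_{n<m}\omega_n\le C_0m
\]
has probability at least $\frac12$.

This event is unchanged if the feedback is switched off when $\int_0^t\|u\|^2$ reaches $\delta$. The feedback is then a shift of $\beta_1,\dots,\beta_N$ whose Cameron--Martin norm is bounded by a deterministic constant. By Girsanov's theorem, uniqueness and the Cauchy--Schwarz inequality, the same event has probability at least $c_m>0$ for the original system. It implies \eqref{e:stir}, by \eqref{e:lin} and $\|\Phi^w_m1\|_\infty\le e^{-\Lambda m}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lin}}
Let $\mathcal Z$ be the set of $z=(v,g)\in\rH\times\cP$ with $\|g\|_1=1$ and $\Gamma(g)<\infty$. Put
\[
\cK(z)=2+\|v\|^2+\Gamma(g),\qquad d(z,z')=\|v-v'\|+\|g-g'\|_1.
\]
Let $v^0$ start from $v$, and write $\Phi=\Phi^{v^0}$. Then $z_n=(v^0_n,\widehat{\Phi_ng})$ is a Markov chain on $\mathcal Z$, whose transition operator we call $P$. Put $\zeta=\log\|\Phi_1g\|_1$. By Lemma \ref{l:harnack}, \eqref{e:jensen}, \eqref{e:mom} and \eqref{e:exp},
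\begin{gather}
\E\,\cK(z_n)^q\le C_q\cK(z)^q,\qquad \limsup_{n\to\infty}\E\,\cK(z_n)\le C,\notag\\
\|g\|_\infty\le Ce^{\cK(z)},\qquad 1\ge\|\Phi_ng\|_1\ge\exp\Bigl(-C\cK(z)-C\int_0^n(1+\|v^0\|^2)\Bigr).\label{e:lower}
\end{gather}

Consider a family of random variables $Z$ that comes with parameters $K\ge2$ and $L\ge1$. We call it \emph{$(K,L)$-negligible} if for all $p,q\ge1$ there is $C$ such that $\E|Z|^q\le K^CL^{-p}$. Suppose that all moments of $Z$ are bounded by powers of $K$. To prove that $Z$ is negligible we may then assume that $L$ is large and $K\le\sqrt L$, and we may discard an event of probability $Ce^{-c\sqrt L}$.

A function $F$ on $\mathcal Z$ is \emph{regular} if $|F|\le\cK^C$ for some $C$, and $F(z)-F(z')$ is $(\cK(z)+\cK(z'),L)$-negligible whenever $d(z,z')\le e^{-L}$.

\begin{lem}\label{l:reg}
Let $F$ be regular. Let the chains from $z=(v,g)$ and $z'=(v',g')$ be driven by the same noise, and put $K=\cK(z)+\cK(z')$.
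\begin{enumerate}
\item[(i)] If $d(z,z')\le e^{-L}$ and $n\le\sqrt L$, then $F(z_n)-F(z_n')$ and $\zeta-\zeta'$ are $(K,L)$-negligible.
\item[(ii)] If $v=v'$, then $F(z_n)-F(z'_n)$ is $(K,n)$-negligible.
\item[(iii)] There is a number $\overline F$ such that $P^nF(z)-\overline F$ is $(\cK(z),n)$-negligible. The function $\mathcal RF=\sum_{n\ge0}(P^nF-\overline F)$ is regular, and $\mathcal RF-P\mathcal RF=F-\overline F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $K\le\sqrt L$ and, by \eqref{e:exp}, $\int_0^{\sqrt L}\|\nabla v^0\|^2\le C\sqrt L$. The usual stability estimate for the 2D Navier--Stokes equations shows that the two velocities differ by at most $e^{-L+C\sqrt L}$ in $\rH$ on $[0,\sqrt L]$. By \eqref{e:lin} and \eqref{e:lower},
\[
\|\Phi_ng-\Phi'_ng'\|_1\le e^{-L+C\sqrt L},\qquad \|\Phi_ng\|_1\ge e^{-C\sqrt L}.
\]
Hence $d(z_n,z_n')+|\zeta-\zeta'|\le e^{-L/2}$ for large $L$, and the claim follows.

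(ii) We may assume $K\le\sqrt n$ and $\int_0^n\|v^0\|^2\le Cn$. Lemma \ref{l:forget} then gives $d(z_n,z'_n)\le2e^{-c(n-1)}$.

(iii) Write $n=k+m$ with $m=\lfloor n^{1/3}\rfloor$, and put $F_m(v)=P^mF(v,\widehat\varphi)$. By (ii) and the Markov property at time $k$, the difference $P^nF(z)-\E F_m(v^0_k)$ is $(\cK(z),n)$-negligible. By \eqref{e:mix} we can couple $v^0_k$ with a variable of law $\mu_0$ so that they are within $e^{-m^2}$, except with probability $C\cK(z)e^{m^2-ck}$. Apply (i) with $L=m^2$, and note that $\mu_0$ has all moments. We find that $P^nF(z)-a_n$ is negligible, where $a_n=\int F_m\,d\mu_0$ does not depend on $z$.

Since $P^{n+1}F(z)=\E P^nF(z_1)$, it follows that $|a_{n+1}-a_n|\le C_pn^{-p}$ for all $p$. So $a_n$ converges to some $\overline F$ faster than any power of $n$. To see that $\mathcal RF$ is regular, use (i) for the terms with $n\le\sqrt L$ and the bound just proved for the others.
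\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}]
The function $F(z)=\E\zeta$ is regular, by \eqref{e:lower} and Lemma \ref{l:reg}(i). Define
\begin{equation}\label{e:xi}
h_c=-\overline F,\qquad G=\mathcal RF,\qquad \xi=\zeta+h_c+G(z_1)-G(z),\qquad s(z)=\E\xi^2.
\end{equation}
Then $\E\xi=0$, and $s$ is regular by Lemma \ref{l:reg}(i). Put $\Sigma_0^2=\overline s$. If $\xi_j$ denotes the variable $\xi$ for the $j$th step of the chain, then
\begin{equation}\label{e:dec}
\log\|\Phi_ng\|_1+h_cn=\sum_{j=1}^n\xi_j+G(z)-G(z_n).
\end{equation}
The sum is a martingale with second moment $\sum_{j<n}P^js(z)=n\Sigma_0^2+O(1)$. This proves the two limit formulas. Taking the initial velocity with law $\mu_0$ in \eqref{e:DV}, and using Jensen's inequality, gives the upper bound for $h_c$.

By the energy identity, $Q_n=-\log\|\Phi_ng\|-\lambda_1n$ is non-decreasing. By \eqref{e:jensen} and \eqref{e:dec}, $\E Q_n/n\to h_c-\lambda_1$. Choose $R$ with $\liminf_n\PP(\cK(z_n)\le R)\ge\frac12$. Apply Lemma \ref{l:stir} with $\theta=0$ and $\Lambda=2h_c+2$. If $\cK(z)\le R$, then on the event \eqref{e:stir},
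\[
\cK(z_m)\le C,\qquad \|\Phi_mg\|_1\le Ce^{-\Lambda m},\qquad \|\Phi_mg\|\le Ce^{-\Lambda m/2},
\]
with $C$ independent of $m$. Fix $m$ so large that on this event $\xi_1+\dots+\xi_m\le-1$ and $Q_m-Q_0\ge1$. Then both $\sum_{j<m}P^js(z)$ and $\E(Q_m-Q_0)$ are at least $c_m1_{\{\cK(z)\le R\}}$. Apply this at $z_n$ and average over $n$. We obtain $m\Sigma_0^2\ge c_m/2$ and $m(h_c-\lambda_1)\ge c_m/2$.
\end{proof}

\subsection{Proof of Proposition \ref{p:red}}
By symmetry we may treat data in $\sX_-$ as data in $\sX_+$. From now on $\Phi=\Phi^v$, where $v$ is the velocity of the coupled system.

\smallskip
\noindent\textbf{Step 1. Comparison with the linear equation.}
For $a\in\mathbb R$ put $\phi=\Theta_{a-X_t}(\theta_t)$. The drift of $\theta$ is in $L^2$ in space and time, so the It\^o formula applies at almost every point of $\MO$. Since $\Theta_x'f=f\circ\Theta_x$, the noise cancels and
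\[
\partial_t\phi+v\cdot\nabla\phi-\Delta\phi=-\Theta''_{a-X_t}(\theta)|\nabla\theta|^2,\qquad\phi|_{\partial\MO}=0.
\]
Almost surely this holds for all rational $a$, and hence for all $a$.

Let $a^-$ and $a^+$ be the minimum and maximum of $X$ on $[n,n+1]$. On this interval, the right side has the sign of $-\phi$ if $a=a^-$, and the sign of $\phi$ if $a=a^+$. Define the order-preserving maps
\[
\mathcal T^\pm_{n,t}g=\Theta_{X_t-a^\pm}\bigl(\Phi_{n,t}\Theta_{a^\pm-X_n}(g)\bigr),\qquad n\le t\le n+1.
\]
The weak maximum principle gives $|\theta_t|\le\mathcal T^-_{n,t}|\theta_n|$. For $\theta\ge0$ it also gives $\theta_t\ge\mathcal T^+_{n,t}\theta_n$.

For data in $\sX_+$ let $\vartheta_n=\theta_n$. Otherwise let $\vartheta_0=|\theta_0|$ and $\vartheta_{n+1}=\mathcal T^-_{n,n+1}\vartheta_n$. In both cases $\vartheta_n\in\cP$ is $\cF_n$-measurable and $|\theta_n|\le\vartheta_n\le\frac\pi2$. By \eqref{e:Theta} we have, pointwise,
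\begin{gather}
e^{-\omega_n}\Phi_{n,n+1}\vartheta_n\le\vartheta_{n+1}\le e^{\omega_n}\Phi_{n,n+1}\vartheta_n,\label{e:rough}\\
\vartheta_{n+1}=e^{X_{n+1}-X_n+r}\,\Phi_{n,n+1}\vartheta_n,\qquad \|r\|_\infty\le2e^{4\omega_n}\|\vartheta_n\|_\infty^2.\label{e:fine}
\end{gather}
For $n\le t\le n+1$ we also have
\begin{equation}\label{e:between}
|\theta_t|\le e^{\omega_n}\Phi_{n,t}\vartheta_n,\qquad\text{and}\qquad\theta_t\ge e^{-\omega_n}\Phi_{n,t}\vartheta_n\ \text{ for data in }\sX_+.
\end{equation}

\smallskip
\noindent\textbf{Step 2. One step of the corrected logarithm.}
With $G$ from \eqref{e:xi}, put for $n\ge1$
\begin{gather*}
Z_n=(v_n,\widehat{\vartheta_n}),\qquad y_n=-\log\|\vartheta_n\|_1-G(Z_n),\\
K_n=2+\cE_n+\Gamma(\vartheta_n),\qquad L_n=1+\log\frac{\pi/2}{\|\vartheta_n\|_\infty}\ge1.
\end{gather*}
By \eqref{e:harnack} and \eqref{e:rough},
\begin{equation}\label{e:Gam}
\Gamma(\vartheta_{n+1})\le2\omega_n+C\int_n^{n+1}(1+\|v\|^2),\qquad L_{n+1}\ge L_n-\omega_n.
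\end{equation}
Hence $\E[K_{n+j}^q|\cF_n]\le C_q(1+\cE_n)^q$ for all $j\ge1$.

Let $v^0$ be the Navier--Stokes solution that starts from $v_n$ at time $n$ and is driven by the same noise as $v$. It moves $Z_n$ by one step of the chain $P$. Denote the new state by $Z^0_{n+1}$, and the associated variables $\zeta,\xi$ by $\zeta_{n+1},\xi_{n+1}$. We claim that, conditionally on $\cF_n$ and for every regular $F$, the variables
\begin{equation}\label{e:negl}
F(Z_{n+1})-F(Z^0_{n+1})\qquad\text{and}\qquad \log\frac{\|\vartheta_{n+1}\|_1}{\|\vartheta_n\|_1}-(X_{n+1}-X_n)-\zeta_{n+1}
\end{equation}
are $(K_n,L_n)$-negligible.

Their moments are bounded by powers of $K_n$. So, with $L=L_n$, we may assume that $K_n\le\sqrt L$ and that
\[
\omega_n+\int_n^{n+1}\bigl(\cD+\|\nabla v^0\|^2\bigr)\le C\sqrt L.
\]
By \eqref{e:between}, $\|\theta_t\|_\infty\le e^{-L+C\sqrt L}$ on $[n,n+1]$. The energy estimate for $v-v^0$ and \eqref{e:stress} give
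\[
\sup_{[n,n+1]}\|v-v^0\|^2\le C\exp\Bigl(C\int_n^{n+1}\|\nabla v^0\|^2\Bigr)\int_n^{n+1}\|\nabla\theta\|_4^4\le e^{-2L+C\sqrt L}.
\]
By \eqref{e:lin} and \eqref{e:lower}, the functions $\Phi^v_{n,n+1}\widehat{\vartheta_n}$ and $\Phi^{v^0}_{n,n+1}\widehat{\vartheta_n}$ differ in $L^1$ by at most $e^{-L+C\sqrt L}$, and the second has norm at least $e^{-C\sqrt L}$. In \eqref{e:fine} we have $\|r\|_\infty\le e^{-2L+C\sqrt L}$. Therefore $d(Z_{n+1},Z^0_{n+1})$ and the second variable in \eqref{e:negl} are at most $e^{-L/2}$ in absolute value. This proves the claim.

Taking $F=G$ and using \eqref{e:xi}, we obtain
\begin{equation}\label{e:step}
y_{n+1}-y_n=-\eps-\eta_{n+1}+R_{n+1},\qquad \eta_{n+1}=\sigma\bigl(W_2(n+1)-W_2(n)\bigr)+\xi_{n+1},
\end{equation}
where $R_{n+1}$ is negligible and $\E[\eta_{n+1}|\cF_n]=0$. The two terms of $\eta_{n+1}$ are conditionally independent, so $\E[\eta_{n+1}^2|\cF_n]=\sigma^2+s(Z_n)$. Let $G_2=\mathcal Rs$. By Lemma \ref{l:reg}(iii) and \eqref{e:negl},
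\begin{equation}\label{e:var}
\E[\eta_{n+1}^2|\cF_n]=\Sigma^2+G_2(Z_n)-\E[G_2(Z_{n+1})|\cF_n]+R'_n,
\end{equation}
with $R_n'$ negligible.

\smallskip
\noindent\textbf{Step 3. Return times.}
By \eqref{e:mom} and Step 2, we can fix a small $\delta$ and a large $R$ such that $\cE_n+\delta K_n$ contracts in conditional mean, by a fixed factor, whenever $K_n>R$. Therefore
\begin{equation}\label{e:ret}
\PP(K_{n+1}>R,\dots,K_{n+j}>R\,|\,\cF_n)\le CK_ne^{-cj}.
\end{equation}
Let $\tau_0<\tau_1<\cdots$ be the successive times $n\ge1$ at which $K_n\le R$. At these times $G(Z_n)$ and $G_2(Z_n)$ are bounded, and so is $y_n-L_n$, by \eqref{e:jensen}. Put
\[
Y_k=y_{\tau_k}+C,\qquad U_k=G_2(Z_{\tau_k}),\qquad J_k=C'\sum_{\tau_k\le n<\tau_{k+1}}\Bigl(1+\omega_n+\int_n^{n+1}\|v\|^2\Bigr),
\]
with $C$ chosen so that $Y_k\ge1$. Then $Y_k$ is comparable to $L_{\tau_k}$. For large $C'$, the bounds \eqref{e:J} follow from \eqref{e:rough}, \eqref{e:between}, \eqref{e:jensen} and the first inequality in \eqref{e:harnack}.

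Given $\cG_k$, the variable $T_k$ has an exponential tail by \eqref{e:ret}. Each of $K_{\tau_k+j}$, $\omega_{\tau_k+j}$, $\int_{\tau_k+j}^{\tau_k+j+1}\|v\|^2$ and $\eta_{\tau_k+j+1}$ has moments bounded uniformly in $j$. By \eqref{e:Gam},
\[
L_{\tau_k+j}^{-1}\le L_{\tau_k}^{-1}\Bigl(1+\sum_{i<j}\omega_{\tau_k+i}\Bigr).
\]
H\"older's inequality now bounds all conditional moments of $J_k$, and of the sum of the $\eta_{n+1}$ over $\tau_k\le n<\tau_{k+1}$. It also shows that the corresponding sums of $R_{n+1}$ and $R'_n$ are $O(Y_k^{-3})$ in every conditional $L^q$ norm. Summing \eqref{e:step} and \eqref{e:var} over this range and using optional stopping, we obtain (A1)--(A3) of Assumption \ref{a:abs}.

\smallskip
\noindent\textbf{Step 4. Condition (A4).}
Apply Lemma \ref{l:stir} from time $\tau_k$, with $\Lambda=C_0+1$. On the event \eqref{e:stir}, the bounds \eqref{e:rough}, \eqref{e:jensen} and \eqref{e:Gam} give
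\[
\|\vartheta_{\tau_k+m}\|_1\le e^{C_0m}\|\vartheta_{\tau_k}\|_\infty R'e^{-\Lambda m}\le Ce^{-m}\|\vartheta_{\tau_k}\|_1,\qquad K_{\tau_k+m}\le C,
\]
with $C$ independent of $m$. By \eqref{e:ret} and \eqref{e:step}, with conditional probability at least $\frac12$ the next return to $\{K_n\le R\}$ takes at most $C$ further steps and changes $y$ by at most $C$. So, with probability at least $c_m/2$, we have $Y_{k+j}\ge Y_k+m-C$ for some $j\le m+C$. Since $m$ is arbitrary, (A4) holds. \qed

\section{An abstract random walk with small drift}\label{s:abs}

This section does not refer to the equations, and no Markov property is needed.

\subsection{Notation and assumptions}
Let $(\cG_k)$ be a filtration, with conditional expectations $\E_k$ and probabilities $\PP_k$. If $Z_k$ is $\cG_{k+j}$-measurable for a fixed $j$, and $\E_kZ_k^2\le C$, then the martingale law of large numbers gives, almost surely,
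\begin{equation}\label{e:LLN}
\sum_{k<n}(Z_k-\E_kZ_k)=o(n),\qquad Z_n=o(n).
\end{equation}

\begin{assum}\label{a:abs}
Let $\eps\in\mathbb R$ and $\Sigma>0$. The variables $Y_k\ge1$ and $U_k$ are $\cG_k$-measurable, and $T_k\ge1$ is $\cG_{k+1}$-measurable. With $\Delta_k=Y_{k+1}-Y_k$ and a constant $C_1$, we have for all $k$:
\begin{enumerate}
\item[(A1)] $|\eps|+|U_k|+\E_k(|\Delta_k|^3+T_k^3)\le C_1$;
\item[(A2)] $|\E_k(\Delta_k+\eps T_k)|\le C_1Y_k^{-3}$;
\item[(A3)] $\bigl|\E_k\bigl[(\Delta_k+\eps T_k)^2-\Sigma^2T_k+U_{k+1}-U_k\bigr]\bigr|\le C_1Y_k^{-2}$;
\item[(A4)] for each $a>0$ there are $m(a)\in\mathbb N$ and $c(a)>0$, independent of $k$, such that
\[
\PP_k\bigl(\max\nolimits_{j\le m(a)}Y_{k+j}\ge Y_k+a\bigr)\ge c(a).
\]
\end{enumerate}
\end{assum}

\subsection{The abstract result}
\begin{thm}\label{t:abs}
Let Assumption \ref{a:abs} hold, and put $t_n=\sum_{k<n}T_k$. There are $c,C>0$, depending only on $C_1,\Sigma,m(\cdot),c(\cdot)$, such that almost surely:
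\begin{enumerate}
\item[(i)] $\limsup_n n^{-1}\sum_{k<n}Y_k^{-2}\le C\eps_+$;
\item[(ii)] $Y_n/t_n\to\eps_-$;
\item[(iii)] if $\eps>0$, then $\liminf_n n^{-1}\#\{k<n:Y_k\le C\}\ge c\eps$, and for each $\alpha\in(0,1]$,
\[
\limsup_{n\to\infty}\Bigl|\frac1{t_n}\sum_{k<n}T_ke^{-\alpha Y_k}-\frac{2\eps}{2\eps+\alpha\Sigma^2}\Bigr|\le C\alpha.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Unless indicated otherwise, sums run over $k<n$. Put $r_k=\E_k(\Delta_k+\eps T_k)$. By \eqref{e:LLN} we have $n\le t_n\le Cn+o(n)$ and
\begin{equation}\label{e:Y}
Y_n+\eps t_n=\sum r_k+o(n).
\end{equation}

(i) For $b\ge1$ let $\chi$ be the $C^1$ function that vanishes on $(-\infty,b]$ and has $\chi''(y)=y^{-2}$ for $y>b$. Then $0\le\chi'\le1$. Put
\[
D_k=\chi(Y_{k+1})-\chi(Y_k)-\chi'(Y_k)\Delta_k\in[0,|\Delta_k|].
\]
Suppose the walk crosses a unit interval $I$ upwards within $m$ steps. One step then covers a part of $I$ of length at least $1/m$, and for that step $D\ge(2m^2)^{-1}\inf_I\chi''$.

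If $Y_k\ge b$, we use (A4) with $a=1$ and $I=(Y_k,Y_k+1)$. If $Y_k<b$, we use it with $a=b+1$ and $I=(b,b+1)$. Summing over $k$ with the help of \eqref{e:LLN}, we get
\begin{equation}\label{e:gain}
\sum Y_k^{-2}1_{\{Y_k\ge b\}}\le C_2\sum D_k+o(n),\qquad \sum1_{\{Y_k<b\}}\le C_b\sum D_k+o(n),
\end{equation}
where $C_2$ does not depend on $b$. On the other hand, by telescoping, \eqref{e:LLN} and (A2),
\[
\sum D_k\le\chi(Y_n)-\sum\chi'(Y_k)\E_k\Delta_k+o(n)\le Y_n+C\eps_+n+\frac{C_1}b\sum Y_k^{-2}1_{\{Y_k\ge b\}}+o(n).
\]
Take $b=\max(1,2C_1C_2)$. The last sum is absorbed by \eqref{e:gain}, and we obtain
\begin{equation}\label{e:pre}
\sum Y_k^{-2}\le C(Y_n+\eps_+n)+o(n).
\end{equation}
Given $B>Y_0$, let $n'$ be the last index not exceeding $n$ with $Y_{n'}\le B$. Apply \eqref{e:pre} at $n'$, and use $Y_k>B$ for $n'<k\le n$. The upper limit in (i) is then at most $C\eps_++B^{-2}$. Let $B\to\infty$.

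(ii) If $\eps\le0$, then $\sum r_k=o(n)$ by (i), and \eqref{e:Y} gives the claim. If $\eps>0$, subtract \eqref{e:Y} at $n'$ from \eqref{e:Y} at $n$. This gives $Y_n\le C_1B^{-3}n+o(n)$ for every large $B$, so $Y_n=o(n)$.

(iii) By (ii) and \eqref{e:Y},
\begin{equation}\label{e:r}
\sum r_k=\eps t_n+o(n).
\end{equation}
For any $B$, (A2) and (i) now give
\[
\eps n\le C_1\#\{k<n:Y_k\le B\}+CB^{-1}\eps n+o(n).
\]
Taking $B=2C$ proves the first claim.

Put $\chi_k=e^{-\alpha Y_k}\le1$. Taylor's formula and (A1)--(A3) give
\begin{align*}
\E_k(\chi_{k+1}-\chi_k)={}&-\alpha\chi_kr_k+\Bigl(\alpha\eps+\frac{\alpha^2\Sigma^2}2\Bigr)\chi_k\E_kT_k+\frac{\alpha^2}2\chi_k\E_k(U_k-U_{k+1})\\
&+O\bigl(\alpha^2\eps+\alpha^2Y_k^{-2}+\alpha^3\bigr).
\end{align*}
We sum over $k<n$, using \eqref{e:LLN}. The left side contributes $o(n)$. Since $1-\chi_k\le\alpha Y_k$, part (i) and \eqref{e:r} give $\sum\chi_kr_k=\eps t_n+O(\alpha\eps n)+o(n)$. Since $|\chi_{k+1}-\chi_k|\le\alpha|\Delta_k|$, summation by parts gives $\sum\chi_k(U_k-U_{k+1})=O(\alpha n)+o(n)$. Hence
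\[
\Bigl(\eps+\frac{\alpha\Sigma^2}2\Bigr)\sum\chi_kT_k=\eps t_n+O\bigl(\alpha(\eps+\alpha)n\bigr)+o(n).
\]
Division by $(\eps+\alpha\Sigma^2/2)t_n$ completes the proof.
\end{proof}

\appendix
\section{On advection and diffusion with an absorbing wall}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:harnack}]
\textbf{Step 1. A weighted Sobolev inequality.}
We claim that
\begin{equation}\label{e:sob}
\|u-\bar u\|_{5/2}^2\le C\int_\MO\rho|\nabla u|^2,\qquad u\in H^1(\MO),\quad \bar u=\int_\MO\rho u.
\end{equation}
Integrate $\Div(u^2\varphi^{1/2}\nabla\varphi)$ over $\MO$ and use $|\nabla\varphi|^2+\varphi^2\ge c$. This gives the Hardy inequality
\[
\int\varphi^{-1/2}u^2\le C\int\rho\,(|\nabla u|^2+u^2).
\]
Together with Rellich's theorem on compact subsets, it shows by the usual compactness argument that $\int\rho u^2\le C\int\rho|\nabla u|^2$ when $\bar u=0$. For such $u$, the norms $\|\varphi^{-1/4}u\|$ and $\|\varphi^{3/4}u\|_{H^1}$ are thus bounded by $C(\int\rho|\nabla u|^2)^{1/2}$. Now \eqref{e:sob} follows from
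\[
\|u\|_{5/2}\le\|\varphi^{-1/4}u\|^{3/4}\|\varphi^{3/4}u\|_{10}^{1/4}.
\]

\textbf{Step 2. A static inequality.}
For $g\in\cP\cap H^1_0$ and $\delta>0$ let
\[
N=\frac{\|\nabla g\|^2}{\|g\|^2},\qquad I=\int\rho|\nabla\log(g+\delta)|^2,\qquad \gamma_\delta=\log\|g\|-\int\rho\log(g+\delta).
\]
We claim that
\begin{equation}\label{e:static}
\gamma_\delta\le C+C(I+N)^{9/10}.
\end{equation}
By scaling we may take $\|g\|=1$. Let $a=\frac12|\MO|^{-1/2}$, $\eta=(g-a)_+$ and $u=(\log\frac a{g+\delta})_+$. Then $\|\eta\|\ge\frac12$, $u\eta=0$ and $\gamma_\delta\le\bar u-\log a$. By \eqref{e:sob} and the Gagliardo--Nirenberg inequality,
\[
\frac{\bar u}4\le\int|u-\bar u|\,\eta^2\le\|u-\bar u\|_{5/2}\|\eta\|_{10/3}^2\le CI^{1/2}N^{2/5}.
\]
This proves \eqref{e:static}.

\textbf{Step 3. The evolution.}
Let $g_t=\Phi^w_tg$ and $l=\log(g_t+\delta)$. Testing the equation with $\rho/(g_t+\delta)\in H^1_0$, and using $\int|\nabla\rho|^2/\rho<\infty$, we find
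\begin{equation}\label{e:ent}
\frac d{dt}\int\rho\,l=I-\int(\nabla\rho+\rho w)\cdot\nabla l\ge\frac I2-C(1+\|w\|^2).
\end{equation}
Letting $\delta\to0$ gives the first inequality in \eqref{e:harnack}. With $\varphi^2$ in place of $\rho$, the derivative is at least
\[
-\tfrac14\|2\nabla\varphi+\varphi w\|^2=-\lambda_1-\tfrac14\|\varphi w\|^2,
\]
which gives \eqref{e:DV}.

As long as $g_t\ne0$ we have $\frac d{dt}\log\|g_t\|=-N$. So \eqref{e:static} and \eqref{e:ent} imply
\[
\gamma_\delta'\le-c(\gamma_\delta-C)_+^{10/9}+C(1+\|w\|^2).
\]
Therefore $\gamma_\delta(t)\le C+Ct^{-9}+C\int_0^t(1+\|w\|^2)$, whatever the initial value. Letting $\delta\to0$ shows that $\ell(g_t)$ is finite for small $t>0$. By the first inequality in \eqref{e:harnack} it stays finite, so $g_t$ never vanishes identically. Finally, by \eqref{e:lin} and the bounds just obtained,
\[
\log\|g_1\|_\infty\le C+\log\|g_{1/2}\|\le\ell(g_{1/2})+C\int_0^1(1+\|w\|^2)\le\ell(g_1)+C'\int_0^1(1+\|w\|^2).\qedhere
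\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:forget}]
We use a Doeblin-type overlap argument. Normalise $g,g'$ so that $\|\Phi_ng\|_1=\|\Phi_ng'\|_1=1$. Put $u_j=\Phi_j(g-g')$ and $\psi_j=\Phi_{j,n}^*1$. Then $\langle u_j,\psi_j\rangle=0$, so
\[
m_j:=\langle u_j^+,\psi_j\rangle=\langle u_j^-,\psi_j\rangle,\qquad m_0\le1,\qquad \|u_n\|_1=2m_n.
\]
We may assume $m_j>0$. Let $p_\pm=\Phi_{j,j+1}u_j^\pm$ and $\psi=\psi_{j+1}$. Then $\langle p_\pm,\psi\rangle=m_j$ and $m_{j+1}=m_j-\langle p_+\wedge p_-,\psi\rangle$. By Jensen's inequality,
\begin{align*}
\langle p_+\wedge p_-,\psi\rangle&\ge c\,e^{\ell(p_+\wedge p_-)+\ell(\psi)}\\
&\ge c\,e^{-\Gamma(p_+)-\Gamma(p_-)-\Gamma(\psi)}\|\psi\|_\infty\min_\pm\|p_\pm\|_\infty\ge c'e^{-\Gamma(p_+)-\Gamma(p_-)-\Gamma(\psi)}m_j.
\end{align*}
For $j\le n-2$, Lemma \ref{l:harnack} for the equation and its adjoint therefore gives
\[
m_{j+1}\le(1-e^{-Ca_j})m_j,\qquad a_j=\int_j^{j+2}(1+\|w\|^2).
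\]
Hence $m_n\le\exp(-\sum_{j\le n-2}e^{-Ca_j})$. The convexity of $a\mapsto e^{-Ca}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:strong}]
We use the first-integral argument of \cite{BHN}. For small $r>0$ choose a smooth simple closed curve $\mathcal C_r\subset\MO$ that passes within $r$ of every point of $\MO$. The boundary of a thin neighbourhood of a suitable tree will do. Let $w_r=\nabla^\perp\Psi$, where $\Psi\in C_c^\infty(\MO)$ equals the signed distance to $\mathcal C_r$ near that curve.

For $a>0$ put $g_t=\Phi^{aw_r}_t1$ and $u_a=\int_0^{1/2}g_t\,dt$. The energy identity and \eqref{e:lin} give
\[
\|\nabla u_a\|\le C,\qquad \|g_1\|_\infty\le C\|g_{1/2}\|_1\le2C\|u_a\|_1.
\]
Moreover $a\,w_r\cdot\nabla u_a=\Delta u_a+1-g_{1/2}$ is bounded in $H^{-1}$. Along a sequence $a\to\infty$, the functions $u_a$ converge weakly in $H^1_0$ and strongly in $L^1$ to some $u^r$ with $w_r\cdot\nabla u^r=0$. So $u^r$ has a constant trace $k_r$ on $\mathcal C_r$.

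Extend $u^r$ by zero. Every disc of radius $2r$ centred in $\MO$ contains an arc of $\mathcal C_r$ of diameter at least $r$. The Poincar\'e inequality for functions vanishing on such an arc gives $\|u^r-k_r\|\le Cr\|\nabla u^r\|\le Cr$. Hence every limit point of $u^r$ as $r\to0$ is a constant in $H^1_0$, and so is zero. Thus $\|u^r\|_1\to0$. It remains to take $w=aw_r$, with $r$ small and then $a$ large.
\end{proof}

\end{document}
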